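\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\numberwithin{equation}{section}

\title[Sakai's one-cocycle as a weighted Casson integral]
{Sakai's one-cocycle of the space of long knots as a weighted Casson integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sakai proved that a certain configuration space integral $I(\Gamma)$ is a closed one-form on the space of long knots in $\R^3$, and that its integral over the Gramain cycle is Casson's knot invariant $v_2$. We derive both statements from one identity. We write $I(\Gamma)$ as the classical two-term integral for $v_2$ with a one-form inserted as a weight, and we let the direction $u\in S^2$ of the knot at infinity vary. Stokes' theorem then gives $dI(\Gamma)=-2v_2\,u^*\omega$, where $\omega$ is any antisymmetric unit volume form used to define the integrals.
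\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be the space of \emph{long knots}, that is, of smooth embeddings $f:\R\to\R^3$ with $f(t)=te_1$ for $\abs{t}\ge1$.

Cattaneo, Cotta-Ramusino and Longoni \cite{CCL} used configuration space integrals to turn graph cocycles into closed forms on spaces of knots in $\R^n$, $n>3$. Sakai \cite{S08} found a cocycle $\Gamma$, made of nine nontrivalent graphs, whose integral $I(\Gamma)$ is a nonzero class for odd $n>3$. For $n=3$ this integral is a one-form on $\K$, and the general theory does not show that it is closed. The main theorem of \cite{S11} is that it is. The same paper shows that its integral over the \emph{Gramain cycle}, which rotates a knot $f$ about its axis \cite{Gr}, is Casson's invariant $v_2(f)$.

The proof of closedness in \cite{S11} uses the graph complex and the vanishing lemmas of \cite{CCL}, a valence count for hidden faces, and separate arguments for three of the graphs. The evaluation is a second and longer argument. It computes crossing-change differences graph by graph, for almost planar knots and a concentrated volume form. It also uses the little cubes action, a computation from \cite{S08}, and Hatcher's theorem that the component of the unknot is contractible.

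We obtain both results (Theorems~\ref{thm:closed} and~\ref{thm:Gramain}) from one calculation. Three of the nine integrands vanish identically. The other six add up to the integral for $v_2$, with its crossed chords and its tripod, weighted by a one-form whose derivative is explicit (Lemma~\ref{lem:weight}). The tripod is therefore the only graph whose hidden faces have to be examined. We apply Stokes' theorem while allowing the direction at infinity to move, and a single term survives (Theorem~\ref{thm:d}). It is zero when the direction is fixed, which is closedness. Its integral over a disc in $SO(3)$ gives the value on the Gramain cycle. No limit is taken, and the condition on the support of the volume form in \cite[\S3]{S11} is not needed.

We quote two facts. One is the Bott--Taubes compactification, which is already needed to define $I(\Gamma)$. The other, used only in \S\ref{s:eval}, is the classical integral formula for $v_2$ \cite{GMM,BN,BT}, in the version of Polyak and Viro \cite{PV}. The further evaluation on Browder brackets in \cite[\S3.2]{S11} is not treated here.

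Our analysis of the tripod follows that of \cite[\S3]{PV}. Its two tools are a coplanarity argument from \cite{BT} and Kontsevich's involution \cite{Ko}. The use of closed simplices for chords appears in \cite{PV,Si}. It is also well known that twice the Gramain cycle bounds once the axis may move; compare \cite{BC} and the descent criterion of \cite{Zh}. What we have not found elsewhere are Lemma~\ref{lem:weight} and Theorem~\ref{thm:d}. Parallel evaluations for combinatorial cocycles are due to Turchin \cite{Tu}, using Vassiliev's formula modulo two \cite{Va}, and to Mortier \cite{Mo} over $\Z$. Kanou and Sakai \cite{KS} evaluated $I(\Gamma)$ on the Fox--Hatcher cycle.

\section{Construction of a closed differential form}

\subsection{Configuration space integral}\label{ss:CSI}

Fix a smooth two-form $\omega$ on $S^2$ that has integral $1$ and changes sign under the antipodal map. We omit wedge signs.

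A graph $X$ has \emph{interval vertices} $1,\dots,m$ on an oriented line and \emph{free vertices} $m+1,\dots,m+n$. A configuration for $X$ on a knot $F$ consists of parameters $t_1<\dots<t_m$ and distinct points $x_1,\dots,x_{m+n}\in\R^3$ with $x_i=F(t_i)$ for $i\le m$. For an edge $ij$ with $i<j$, and for a loop $ii$ at an interval vertex, put
\[
 \varphi_{ij}=\frac{x_j-x_i}{\abs{x_j-x_i}},\qquad
 \varphi_{ii}=\frac{F'(t_i)}{\abs{F'(t_i)}},\qquad
 w_{ij}=\varphi_{ij}^*\omega .
\]
The form $I(X)$ is the fiber integral of the product of the $w_{ij}$ over all edges. The fiber is the space of configurations, oriented by the order of the vertices.

We apply this definition to \emph{rotated} long knots $F=gf$, with $g\in SO(3)$ and $f\in\K$. Throughout, we work with an arbitrary smooth family $F_p=g_pf_p$, parametrized by a finite-dimensional manifold $P$. Put
\[
 u:P\to S^2,\quad u(p)=g_pe_1,\qquad \Omega=u^*\omega .
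\]

In fiber integrals the base directions come first, and boundaries are oriented with the outward normal first. If $M$ is a compact fiber and $\int_M\sigma$ is a one-form, Stokes' theorem then reads
\begin{equation}\label{eq:stokes}
 d\int_M\sigma=\int_Md\sigma-\int_{\partial M}\sigma .
\end{equation}

\begin{lem}\label{lem:dep}
If three smooth maps $\psi_1,\psi_2,\psi_3$ to $S^2$ are linearly dependent at every point, then $\psi_1^*\omega\,\psi_2^*\omega\,\psi_3^*\omega=0$. In particular $w_{ij}w_{jk}w_{ik}=0$ for $i<j<k$.
\end{lem}

\begin{proof}
The dependent triples contain no open subset of $(S^2)^3$. Hence the map $(\psi_1,\psi_2,\psi_3)$ has rank less than six everywhere. The sides of a triangle are linearly dependent.
\end{proof}

We need two kinds of compact fibers. The first is the simplex
\[
 \Delta^m=\{-\infty\le t_1\le\dots\le t_m\le\infty\},
\]
with $1/t$ as coordinate near $\pm\infty$. Its face $t_i=t_{i+1}$ is $(-1)^{i-1}\Delta^{m-1}$.

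The direction of the chord from $F(a)$ to $F(b)$, $a<b$, extends smoothly to $P\times\Delta^2$. Indeed, for finite $a,b$ it is the direction of the nonzero vector $\int_0^1F'(a+r(b-a))\,dr$. It is $u$ when $\abs{a},\abs{b}\ge1$. When only one of $a,b$ is large, it is the direction of $u+F(b)/\abs{a}$ or of $u-F(a)/b$. Let $w(a,b)$ be the pullback of $\omega$ by this map. Then $w_{ij}=w(t_i,t_j)$ for interval vertices $i\le j$, and $w(a,b)$ restricts to $\Omega$ where $a$ or $b$ is infinite.

The second fiber belongs to the \emph{tripod}, the graph with interval vertices $1,2,3$ joined to one free vertex. We write $y$ for this vertex and for its position, and put
\[
 \tau=w_{1y}w_{2y}w_{3y}.
\]
We use the following standard facts \cite[Appendix]{BT}, \cite[\S4]{KMV}. The configurations of the tripod form the interior of a smooth bundle over $P$, whose fiber $C$ is a compact six-manifold with corners. The maps $\varphi_{iy}$ and the projection to $P\times\Delta^3$ extend smoothly. The faces of codimension one are indexed by subsets $A\subset\{1,2,3,y\}$ and are of two types.
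\begin{itemize}
\item \emph{Collision}: $\abs{A}\ge2$, and the interval vertices in $A$ are consecutive. One records a configuration with $A$ merged to a point, and a magnified configuration of $A$ modulo translation and scaling. In the magnified picture the knot is its tangent line, and directions within $A$ are read there.
\item \emph{Escape}: $A\ne\emptyset$ goes to infinity. One records a configuration of the other points, and a configuration of $A$ in $\R^3\setminus0$ modulo scaling. In the latter picture the knot is the line $\R u$ and the other points sit at $0$. Directions involving a point of $A$ are read there.
\end{itemize}
The rotations require nothing new: the bundle for $g_pf_p$ is the bundle for $f_p$, with every direction rotated by $g_p$.

\begin{lem}\label{lem:tripod}
For every smooth form $\sigma$ on $P\times\Delta^3$,
\[
 \int_{\partial C}\sigma\tau=\int_{\Delta^3}\sigma\,(w_{12}w_{13}-w_{12}w_{23}+w_{13}w_{23}).
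\]
\end{lem}

\begin{proof}
The collision $\{i,y\}$ is $\Delta^3\times S^2$, with $S^2$ parametrized by $\varphi_{iy}$. It has the product orientation: one sign arises because the outward normal points toward $x_i$, and another from moving this normal past $t_1,t_2,t_3$. Integration over $S^2$ removes $w_{iy}$. The factor $w_{jy}$ becomes $w_{ji}$ for $j<i$ and $-w_{ij}$ for $j>i$. These three faces give the right-hand side.

Next consider the collisions $\{1,2,y\}$, $\{2,3,y\}$ and the escapes $\{1\}$, $\{3\}$. Each fibers over an open face of $P\times\Delta^3$, with fiber $\{y\in\R^3\setminus\{z,z'\}\}$. For a collision, $z$ and $z'$ are the two magnified knot points, normalized to be the two unit tangent vectors. For an escape, they are the two knot points left behind. Two of the maps $\varphi_{iy}$ are the directions from $z$ and $z'$ to $y$, and the third does not depend on $y$. The involution $y\mapsto z+z'-y$ exchanges the first two maps and negates both, so it preserves $\sigma\tau$. It reverses the orientation of the fiber, so the integral is zero.

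On every other face $\varphi_{1y},\varphi_{2y},\varphi_{3y}$ are linearly dependent, and Lemma~\ref{lem:dep} gives $\tau=0$. Indeed, if $y\notin A$, then $A$ contains two knot points, whose directions to $y$ agree up to sign. If $y\in A$, the face is the total collision or an escape. Then all three directions are read in a picture where the three knot points lie on one line.
\end{proof}

\subsection{Nontrivalent cocycle}

Sakai's cocycle \cite{S08,S11} is
\[
 \Gamma=-2\Gamma_1+\Gamma_2+2\Gamma_3-2\Gamma_4+2\Gamma_5-\Gamma_6-\Gamma_7+\Gamma_8-\Gamma_9 .
\]
Each graph has five vertices. The edges of the first six are as follows,\footnote{In \cite{S08,S11} the graphs are given by a figure. The description here is taken from the text of \cite{S11}, completed by the cocycle condition.} the vertex $5$ being free in the second row and all other vertices being interval vertices:
\[
\begin{array}{lll}
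 \Gamma_1=\{12,14,35\}, & \Gamma_2=\{13,14,25\}, & \Gamma_3=\{11,24,35\},\\[2pt]
 \Gamma_4=\{11,25,35,45\}, & \Gamma_5=\{12,15,35,45\}, & \Gamma_6=\{13,15,25,45\}.
\end{array}
\]
Each of $\Gamma_7,\Gamma_8,\Gamma_9$ contains a triangle of edges: on the vertices $1,4,5$ in $\Gamma_7$, and on three free vertices in the other two. Their integrands vanish by Lemma~\ref{lem:dep}.

A form $\sigma$ on $P\times\Delta^3$ may be pulled back to $P\times\Delta^4$ by forgetting $t_4$. Define
\[
 J(\sigma)=\int_{\Delta^4}\sigma\,w_{13}w_{24}-\int_C\sigma\,\tau .
\]
In particular $J(1)$ is a function on $P$. We will see in \S\ref{s:eval} that it is $-v_2$.

\begin{thm}\label{thm:d}
On every family of rotated long knots, $dI(\Gamma)=2J(1)\,\Omega$.
\end{thm}

The main theorem of \cite{S11} is a special case.

\begin{thm}\label{thm:closed}
The one-form $I(\Gamma)$ on $\K$ is closed.
\end{thm}

\begin{proof}
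On a family in $\K$ the map $u$ is constant, so $\Omega=0$.
\end{proof}

To prove Theorem~\ref{thm:d}, we integrate along the variable $t$ to define a one-form on $P\times\Delta^2$:
\[
 \mu(a,b)=\int_{-\infty\le t\le a}w(t,t)+\int_{a\le t\le b}w(a,t).
\]
It is smooth up to the boundary, as one sees by identifying $[-\infty,\infty]$ with a compact interval and parametrizing both ranges affinely by $[0,1]$. It has no $db$ component, since the integrands do not involve $b$. By \eqref{eq:stokes},
\begin{equation}\label{eq:dmu}
 d\mu(a,b)=-\bigl(w(a,a)-\Omega\bigr)-\bigl(w(a,b)-w(a,a)\bigr)=\Omega-w(a,b).
\end{equation}
Write $\mu_{ij}=\mu(t_i,t_j)$ and
\[
 \nu=\mu_{12}+\mu_{13}.
\]

An integral over $t$, placed inside an integral over an $N$-dimensional fiber, adds an interval vertex and an edge to the graph. Fubini's theorem applies because the integrands are smooth on compact spaces. It puts $t$ last among the coordinates, so restoring the order of the vertices costs the sign
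\begin{equation}\label{eq:sign}
 (-1)^{N-i}\qquad\text{on the range }t_i\le t\le t_{i+1}\quad(t_0=-\infty).
\end{equation}

\begin{lem}\label{lem:weight}
$I(\Gamma)=J(\nu)$.
\end{lem}

\begin{proof}
We have
\[
 \nu=2\int_{t\le t_1}w(t,t)+2\int_{t_1\le t\le t_2}w(t_1,t)+\int_{t_2\le t\le t_3}w(t_1,t).
\]
These three terms turn the crossed chords $\{13,24\}$ into $\Gamma_3,\Gamma_1,\Gamma_2$, and the tripod into $\Gamma_4,\Gamma_5,\Gamma_6$. Since $N$ is $4$ or $6$, the signs \eqref{eq:sign} are $+,-,+$ in both cases. Thus
\[
 J(\nu)=I(2\Gamma_3-2\Gamma_1+\Gamma_2)-I(2\Gamma_4-2\Gamma_5+\Gamma_6)=I(\Gamma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:d}]
By Lemma~\ref{lem:weight} and \eqref{eq:stokes},
\begin{equation}\label{eq:main}
 dI(\Gamma)=J(d\nu)+\int_{\partial C}\nu\,\tau-\int_{\partial\Delta^4}\nu\,w_{13}w_{24}.
\end{equation}
By \eqref{eq:dmu}, $d\nu=2\Omega-w_{12}-w_{13}$. We have $w_{13}^2=0$ because $\omega^2=0$, and $w_{12}\tau=w_{13}\tau=0$ by Lemma~\ref{lem:dep}. Hence
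\begin{equation}\label{eq:interior}
 J(d\nu)=2J(1)\,\Omega-\int_{\Delta^4}w_{12}w_{13}w_{24}.
\end{equation}

The form $\nu$ contains neither $dt_2$ nor $dt_3$. So $\nu w_{13}w_{24}$ contains no $dt_3$ on the face $t_1=-\infty$, where $w_{13}=\Omega$, and no $dt_2$ on the face $t_4=\infty$, where $w_{24}=\Omega$. These two faces contribute nothing. The faces $t_1=t_2$, $t_2=t_3$ and $t_3=t_4$ give, in this order,
\[
 \int_{\partial\Delta^4}\nu\,w_{13}w_{24}
 =\int_{\Delta^3}\bigl((\mu_{11}+\mu_{12})w_{12}w_{13}-2\mu_{12}w_{12}w_{23}+(\mu_{12}+\mu_{13})w_{13}w_{23}\bigr).
\]
By Lemma~\ref{lem:tripod} with $\sigma=\nu$, the two boundary terms in \eqref{eq:main} therefore add up to
\[
 \int_{\Delta^3}(\mu_{13}-\mu_{11})\,w_{12}w_{13}-\int_{\Delta^3}(\mu_{13}-\mu_{12})\,w_{12}w_{23}.
\]
We expand both integrals using \eqref{eq:sign} with $N=3$. In the first, $\mu_{13}-\mu_{11}$ is the integral of $w(t_1,t)$ over $t_1\le t\le t_3$. The ranges $t\le t_2$ and $t\ge t_2$ both give $\int_{\Delta^4}w_{12}w_{13}w_{14}$, with opposite signs, so the first integral is zero. In the second, only the range $t_2\le t\le t_3$ occurs, and the integral equals $-\int_{\Delta^4}w_{12}w_{13}w_{24}$. The boundary terms thus total $\int_{\Delta^4}w_{12}w_{13}w_{24}$, which cancels the last term of \eqref{eq:interior}.
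\end{proof}

\section{Evaluation on the Gramain cycle}\label{s:eval}

Let $R(s)$ be the positive rotation through the angle $s$ about $e_1$. The Gramain cycle of $f\in\K$ is the loop $G_f(s)=R(s)f$, $s\in S^1=\R/2\pi\Z$. Casson's invariant $v_2(f)$ is the coefficient of $z^2$ in the Conway polynomial of $f$.

\begin{thm}\label{thm:Gramain}
For every $f\in\K$ and every $\omega$ as in \S\ref{ss:CSI}, $\int_{G_f}I(\Gamma)=v_2(f)$.
\end{thm}

\begin{cor}
The class of $I(\Gamma)$ is nonzero on each component of $\K$ on which $v_2\ne0$.\qed
\end{cor}

\subsection{The Casson integral}

We recall the theorem of Polyak and Viro \cite[\S3]{PV}. For a long knot $f$, map $\Delta^4\times S^2$ and the configuration space of the tripod to $(S^2)^3$ by
\[
 (-\varphi_{13},\,\varphi_{24},\,\mathrm{id})\qquad\text{and}\qquad(-\varphi_{1y},\,-\varphi_{3y},\,\varphi_{2y}).
\]
Compose each map with the six permutations of the factors. The twelve resulting maps have total degree $6v_2(f)$ over the complement of a closed five-dimensional subset of $(S^2)^3$.

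The form $\omega\times\omega\times\omega$ has integral $1$ and is invariant under the permutations. Integrating its pullback and dividing by six gives the classical formula
\begin{equation}\label{eq:casson}
 v_2(f)=-\int_{\Delta^4}w_{13}w_{24}+\int_C\tau=-J(1).
\end{equation}
The same formula holds for the rotated knot $gf$, since rotating the knot amounts to replacing $\omega$ by $g^*\omega$.

\subsection{A disc of rotations}

\begin{proof}[Proof of Theorem~\ref{thm:Gramain}]
Let $Q(r)$ be the positive rotation through the angle $r$ about $e_3$. Consider the family
\[
 F_{r,s}=R(s)Q(r)R(s)f,\qquad (r,s)\in P=[0,\pi]\times S^1 .
\]
At $r=0$ it is $R(2s)f$, which runs twice along $G_f$. At $r=\pi$ it is constant, because $R(s)Q(\pi)=Q(\pi)R(-s)$. Its direction at infinity is
\[
 u(r,s)=(\cos r,\ \sin r\cos s,\ \sin r\sin s).
\]
These are positively oriented spherical coordinates, so $\int_P\Omega=1$. By Stokes' theorem, Theorem~\ref{thm:d} and \eqref{eq:casson},
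\[
 -2\int_{G_f}I(\Gamma)=\int_{\partial P}I(\Gamma)=\int_PdI(\Gamma)=-2v_2(f)\int_P\Omega=-2v_2(f).\qedhere
\]
\end{proof}

\begin{rem}
The sign in Theorem~\ref{thm:Gramain} refers to the conventions of \S\ref{ss:CSI}. Putting the fiber directions first would replace $I(\Gamma)$ by $-I(\Gamma)$.
\end{rem}

\end{document}
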